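\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak E}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\vp}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\CSS}{\textsf{CSS}}
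\newcommand{\CSA}{\textsf{CSA}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Involutions of maximal rank, commuting varieties, and Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\bigoplus_{i,j=0,1}\g_{ij}$ be the grading of a reductive Lie algebra defined by commuting involutions $\sigma_1$ and $\sigma_2$. If both are of maximal rank, then, by a theorem of Panyushev, the bracket $\g_{10}\times\g_{11}\to\g_{01}$ is surjective and equidimensional, and its zero-fibre is a reduced complete intersection whose components all arise from Cartan subspaces. His proof uses induction on the rank and a case-by-case study of nilpotent orbits. We replace both with one dimension count over the flag variety. The count needs only $\sigma_1$ to be of maximal rank. It also gives a uniform proof of Panyushev's inequality for centralisers in $\BZ_2$-graded Lie algebras.
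\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero, and $\g$ is the Lie algebra of a connected reductive group $G$. By a theorem of Richardson \cite{ri79}, the pairs lying in a common Cartan subalgebra (\CSA) are dense among all commuting pairs in $\g$. Panyushev found two graded analogues of this theorem.

\smallskip
{\bf --} \ The first concerns a single involution, with grading $\g=\g_0\oplus\g_1$. The involution is {\it of maximal rank\/} if some \CSA\ of $\g$ lies in $\g_1$. In that case the bracket $\g_1\times\g_1\to\g_0$ is equidimensional and its zero-fibre is irreducible \cite[Theorem~3.2]{p94}.

{\bf --} \ The second \cite{p13} concerns two distinct commuting involutions $\sigma_1,\sigma_2$ of $G$. Write $\g_{ij}$ for the subspace on which $\sigma_1=(-1)^i$ and $\sigma_2=(-1)^j$, and consider
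\[
  \vp:\g_{10}\times\g_{11}\to\g_{01},\qquad \vp(x,y)=[x,y],\qquad \fe=\vp^{-1}(0).
\]
We identify $(x,y)$ with $x+y\in\g_{1\star}:=\g_{10}\oplus\g_{11}$. In the terminology of \cite{p13}, a Cartan subspace (\CSS) $\ce\subset\g_{1\star}$ is {\it homogeneous\/} if $\sigma_2(\ce)=\ce$. Then $\overline{G_{00}{\cdot}\ce}\subset\fe$, and an irreducible component of $\fe$ of this form is called {\it standard}. The main theorem of \cite{p13}, Theorem~4.1, says that if $\sigma_1$ and $\sigma_2$ are both of maximal rank, then $\vp$ is surjective and equidimensional, all components of $\fe$ are standard, and the scheme-theoretic zero-fibre is a reduced complete intersection.

\smallskip
The proof in \cite{p13} goes by induction on the rank, and excludes the components lying over nilpotent orbits by means of the following inequality for an arbitrary involution:
\begin{equation}\label{eq:ineq}
   \dim\g_0^x+\rk\g>\dim\g_1^x\qquad(0\ne x\in\g_0).
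\end{equation}
For non-even nilpotent elements, \eqref{eq:ineq} is verified there with partitions in the classical types and mainly with Dynkin's tables in the exceptional types. Only some of the computations are printed, and Panyushev asks for a uniform argument. We are not aware of one in the literature.

In this article we obtain the following.

\smallskip
(1) \ A direct proof of all parts of the main theorem of \cite{p13}, with no induction and no case distinctions (Theorem~\ref{thm:main}). We move the second entry $y$ of a commuting pair by the fixed-point group of $\sigma_1\sigma_2$ and count the Borel subalgebras containing it. This shows that the pairs with $y$ not semisimple are too few to fill a component of $\fe$.

(2) \ The hypothesis on $\sigma_2$ turns out to be unnecessary. Thus the two results above are instances of one theorem (Example~\ref{ex:double}).

(3) \ The same count proves \eqref{eq:ineq} in a few lines (Theorem~\ref{thm:ineq}), although (1) no longer depends on it.

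\smallskip
Apart from basic Lie theory and algebraic geometry, we use three classical facts, which are stated in Section~\ref{sect:prelim}. No result of \cite{p13} is assumed, but two ideas come from there. One is the observation that \eqref{eq:ineq} is a bound for the dimension of a Springer fibre \cite[Remark~4.7]{p13}. The other is the treatment of a component once it is known to contain enough semisimple pairs, see Remark~\ref{rmk:credit}. The dimension of the incidence variety in Section~\ref{sect:borel} is also known: its group version, for any spherical subgroup, appears in the work of Aizenbud and Avni \cite[2.1]{aa}. What we add is the strict inequality in Lemma~\ref{lm:key} and its application to $\fe$.

\smallskip
{\bf --} \ We put $r=\rk\g$. The centralisers of an element $x$ and of a subspace $\ah$ are $\g^x$ and $\z_\g(\ah)$. Subscripts denote graded components, so that $\g^x_{ij}=\g^x\cap\g_{ij}$.

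{\bf --} \ The connected subgroups of $G$ corresponding to $\g_0$, $\g_{00}$, $\h$ are $G_0$, $G_{00}$, $H$.

{\bf --} \ The dimension of a constructible set is that of its closure. Note that the semisimple elements of $\g$ form a constructible set, namely $G{\cdot}\te$ for a \CSA\ $\te$.

\section{Preliminaries on involutions and Springer fibres}
\label{sect:prelim}

\noindent
Let $\sigma$ be an involution of $G$, with grading $\g=\g_0\oplus\g_1$. A subspace is {\it toral\/} if its elements are semisimple and commute with each other, and a \CSS\ is a maximal toral subspace of $\g_1$. Let $\cB$ be the variety of Borel subalgebras of $\g$. The {\it Springer fibre\/} of $x\in\g$ is $\cB_x=\{\be\in\cB\mid x\in\be\}$. These are the facts we need.

\begin{itemize}
\item[\sf (A)] (Kostant--Rallis \cite[Ch.\,I]{kr71}) Semisimple elements are dense in $\g_1$, and any two \CSS\ are $G_0$-conjugate. In particular, if $\sigma$ is of maximal rank, then every \CSS\ is a \CSA\ of $\g$.
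\item[\sf (B)] (See Springer \cite[\S\,4]{sp85}) The group $G_0$ has finitely many orbits in $\cB$, and every $\be\in\cB$ contains a $\sigma$-stable \CSA\ of $\g$.
\item[\sf (C)] (Steinberg \cite[Theorem~4.6]{st76}; see \cite[3.3]{cg} for a case-free proof) For every $x\in\g$, one has $\dim\cB_x=(\dim\g^x-r)/2$.
\end{itemize}

\noindent
Formula {\sf (C)} is usually stated for nilpotent (or unipotent) elements. In general, if $x=x_s+x_n$ is the Jordan decomposition and $\el=\g^{x_s}$, then $\cB_x$ is a finite union of copies of the Springer fibre of $x_n$ in $\el$, while $\g^x=\el^{x_n}$ and $\rk\el=r$.

We fix a non-degenerate invariant symmetric bilinear form on $\g$ that is preserved by the involutions under consideration. It is non-degenerate on each graded component.

\begin{lm}\label{lm:max}
If $\sigma$ is of maximal rank, then $\dim\g_1-\dim\g_0=r$, and $\dim\cB_y=\dim\g_1^y-r$ for all $y\in\g_1$.
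\end{lm}

\begin{proof}
As in \cite[Prop.\,5]{kr71}, the maps $\ad y:\g_0\to\g_1$ and $\ad y:\g_1\to\g_0$ are adjoint up to sign, so they have the same rank. Hence $\dim\g_1^y-\dim\g_0^y=\dim\g_1-\dim\g_0$ for all $y\in\g_1$. Taking $y$ regular in a \CSA\ contained in $\g_1$, we see that this number is $r$. Thus $\dim\g^y=2\dim\g_1^y-r$, and it remains to apply {\sf (C)}.
\end{proof}

\section{Symmetric pairs and Borel subalgebras}
\label{sect:borel}

\noindent
In this section $\sigma$ is an arbitrary involution.

\begin{lm}\label{lm:key}
Let $X\subset\g_0$ be a non-empty constructible set such that $\dim\cB_x=d$ for all $x\in X$. Then
\[
    \dim X+d\le\dim\g_0 ,
\]
and the inequality is strict if $X$ contains no semisimple elements.
\end{lm}

\begin{proof}
1) We first show that, for every $\be\in\cB$, a generic element of $\be_0:=\be\cap\g_0$ is semisimple. By {\sf (B)}, there is a $\sigma$-stable \CSA\ $\te\subset\be$. Call the roots of $\te$ in $\be$ positive. Then $\be\cap\sigma(\be)=\te\oplus\ut$, where $\ut$ is the sum of the root spaces for those $\alpha$ such that both $\alpha$ and $\alpha\circ\sigma$ are positive. Both summands are $\sigma$-stable, so $\be_0=\te_0\oplus\ut_0$.

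Choose $s\in\te$ on which every simple root equals $1$, and put $h=s+\sigma(s)\in\te_0$. For each root $\alpha$ of $\ut$, the number $\alpha(h)=\alpha(s)+(\alpha\circ\sigma)(s)$ is a positive integer. Hence $[\ut_0,h]=\ut_0$, and the differential of
\[
   \ut_0\times\te_0\to\be_0,\qquad (u,t)\mapsto\exp(\ad u)\,t,
\]
at $(0,h)$ is surjective. This map is therefore dominant, and all its values are semisimple.

2) Consider $Z=\{(x,\be)\in\g_0\times\cB\mid x\in\be\}$. The stabiliser of $\be$ in $G_0$ has Lie algebra $\be_0$, which is also the fibre of $Z$ over $\be$. So the part of $Z$ over the orbit $G_0{\cdot}\be$ has dimension
\[
    \dim G_0{\cdot}\be+\dim\be_0=\dim\g_0 .
\]
There are finitely many orbits by {\sf (B)}, whence $\dim Z=\dim\g_0$. By part 1), the pairs with $x$ not semisimple are dense in no fibre $\be_0$, so they form a subset of dimension less than $\dim\g_0$. Both assertions follow, because the preimage of $X$ in $Z$ has dimension $\dim X+d$.
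\end{proof}

\section{Involutions of maximal rank and commuting varieties}
\label{sect:main}

\noindent
We return to two distinct commuting involutions $\sigma_1,\sigma_2$ and to the notation of the Introduction. If $\sigma_1$ is of maximal rank, then Lemma~\ref{lm:max} shows that the expected dimension of the fibres of $\vp$ is
\begin{equation}\label{eq:N}
   N:=\dim\g_{10}+\dim\g_{11}-\dim\g_{01}=\dim\g_{00}+r .
\end{equation}
If $\sigma_2$ is also of maximal rank, then the same lemma gives $\dim\g_{10}=\dim\g_{01}$, so that $N=\dim\g_{11}$. In that case the following is \cite[Theorem~4.1]{p13}.

\begin{thm}\label{thm:main}
Suppose that $\sigma_1$ is of maximal rank. Then
\begin{itemize}
\item[\sf (i)] $\vp:\g_{10}\times\g_{11}\to\g_{01}$ is flat and surjective, and all its fibres have pure dimension $N$;
\item[\sf (ii)] every irreducible component of $\fe$ equals $\overline{G_{00}{\cdot}\ce}$ for some homogeneous \CSS\ $\ce\subset\g_{1\star}$;
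\item[\sf (iii)] the zero-fibre of $\vp$, taken as a scheme, is a reduced complete intersection; that is, the quadrics $\lambda\circ\vp$, $\lambda\in\g_{01}^*$, generate the ideal of $\fe$.
\end{itemize}
\end{thm}

\begin{proof}
\textsf{1)} {\it The pairs $(x,y)\in\fe$ with $y$ not semisimple form a set of dimension less than $N$.}

Partition the non-semisimple elements of $\g_{11}$ into finitely many smooth irreducible locally closed subsets, on each of which $a=\dim\g^y_{10}$ and $b=\dim\g^y_{11}$ are constant. Let $Y$ be one of them. The part of $\fe$ over $Y$ has dimension $\dim Y+a$.

The fixed-point subalgebra of $\sigma_1\sigma_2$ is $\h=\g_{00}\oplus\g_{11}$. For $y\in Y$, the image of the differential of the action map $H\times Y\to\h$ at $(1,y)$ contains both $T_yY\subset\g_{11}$ and $[\g_{11},y]\subset\g_{00}$. Therefore
\[
   \dim H{\cdot}Y\ge\dim Y+\dim\g_{11}-b .
\]
No element of $H{\cdot}Y$ is semisimple. Each is conjugate to an element of $Y$, so its Springer fibre has dimension $a+b-r$, by Lemma~\ref{lm:max} for $\sigma_1$. Now Lemma~\ref{lm:key}, for $\sigma=\sigma_1\sigma_2$ and $X=H{\cdot}Y$, gives
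\[
   (\dim Y+\dim\g_{11}-b)+(a+b-r)<\dim\g_{00}+\dim\g_{11}.
\]
That is, $\dim Y+a<\dim\g_{00}+r=N$.

\smallskip
\textsf{2)} {\it Every irreducible component $\ck$ of $\fe$ contains $G_{00}{\cdot}\ce$ for some homogeneous \CSS\ $\ce$.}

Since $\fe$ is given by $\dim\g_{01}$ equations, $\dim\ck\ge N$. Let $\ck^\circ$ be the set of points of $\ck$ lying on no other component. It is open in $\fe$ and dense in $\ck$, so by \textsf{1)} it contains a pair $(x,y)$ with $y$ semisimple. Then $\ck^\circ$ meets $\g^y_{10}\times\{y\}\subset\fe$ in a non-empty open subset. By {\sf (A)} for the reductive algebra $\g^y_{00}\oplus\g^y_{10}$, we may take $x$ to be semisimple as well.

Let $\ce$ be maximal among the $\sigma_2$-stable toral subspaces of $\g_{1\star}$ that contain $x$ and $y$. The algebra $\el=\z_\g(\ce)$ is reductive and stable under both involutions. By maximality, all semisimple elements of $\el_{10}$ and of $\el_{11}$ lie in $\ce$. They are dense in these spaces, by {\sf (A)} for $\el_{00}\oplus\el_{10}$ and $\el_{00}\oplus\el_{11}$. Hence $\el\cap\g_{1\star}=\ce$, and so $\ce$ is a \CSS. The irreducible set $G_{00}{\cdot}\ce\subset\fe$ meets $\ck^\circ$, and therefore lies in $\ck$.

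\smallskip
\textsf{3)} {\it We have $\ck=\overline{G_{00}{\cdot}\ce}$ and $\dim\ck=N$, and $\vp$ is smooth at some point of $\ck$.}

By {\sf (A)}, $\ce$ is a \CSA. Take $z=z_{10}+z_{11}\in\ce$ with $\g^z=\ce$. The image of $d\vp_z$ is $[\g_{10},z_{11}]+[z_{10},\g_{11}]$. An element of $\g_{01}$ orthogonal to this image commutes with $z_{11}$ and $z_{10}$, so it lies in $\ce\cap\g_{01}=0$. Thus $d\vp_z$ is surjective, and the scheme $\vp^{-1}(0)$ is smooth of dimension $N$ at $z\in\ck$. In particular, $\dim\ck=N$. On the other hand, the differential of $G_{00}\times\ce\to\g_{1\star}$ at $(1,z)$ has image $[\g_{00},z]\oplus\ce$, of dimension $\dim\g_{00}+r=N$. So $G_{00}{\cdot}\ce$ is dense in $\ck$, which proves (ii).

\smallskip
\textsf{4)} By \textsf{3)}, the scheme $\vp^{-1}(0)$ is a generically reduced complete intersection. A complete intersection has no embedded components, and (iii) follows.

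The points of $\g_{1\star}$ at which the fibre of $\vp$ has local dimension greater than $N$ form a closed $\bbk^\times$-stable set. It does not contain $0$, so it is empty. Hence all non-empty fibres have pure dimension $N$. Since the source and the target are smooth, $\vp$ is flat, and therefore open. Its image is an open cone containing $0$, that is, the whole of $\g_{01}$. This proves (i).
\end{proof}

\begin{rmk}\label{rmk:credit}
The construction of $\ce$ from a semisimple pair, the computation of $d\vp_z$, and the deduction of reducedness follow \cite[Lemmas~3.2, 3.3, Theorems~3.4, 4.1(iii)]{p13}. They are reproved here to make the argument complete. Step \textsf{1)} and Lemma~\ref{lm:key} take the place of the induction in \cite{p13}, of its Theorem~4.4, and of its Appendix.
\end{rmk}

\begin{ex}\label{ex:double}
Let $\g=\g_0\oplus\g_1$ be defined by an involution $\sigma$ of maximal rank. As in \cite[Example~3.1]{p13}, consider $\g\oplus\g$ with $\sigma_1=\sigma\oplus\sigma$ and with $\sigma_2$ exchanging the summands. Then $\vp$ is the bracket $\g_1\times\g_1\to\g_0$. Here $\sigma_2$ is not of maximal rank, but Theorem~\ref{thm:main} applies. The homogeneous \CSS\ are the spaces $\ce\oplus\ce$ with $\ce$ a \CSS\ of $\g_1$, and they are conjugate under the diagonal copy of $G_0$. So the bracket is equidimensional and its zero-fibre is the irreducible reduced complete intersection $\overline{G_0{\cdot}(\ce\times\ce)}$, as was first shown in \cite{p94}.
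\end{ex}

\begin{ex}\label{ex:sym}
Let $\g=\mathfrak{sp}_{2n}$ consist of the matrices
$\left(\begin{smallmatrix}A&B\\ C&-A^t\end{smallmatrix}\right)$ with $B,C$ in the space $\mathsf{Sym}_n$ of symmetric matrices. Let $\sigma_1$ change the signs of $B$ and $C$, and let $\sigma_2(M)=-M^t$. The matrices with $A=0$ and $B=C$ diagonal form a \CSA\ inside $\g_{11}$, and $\vp$ is given by
\[
 \left[\begin{pmatrix}0&B\\-B&0\end{pmatrix},\begin{pmatrix}0&C\\C&0\end{pmatrix}\right]
 =\begin{pmatrix}BC+CB&0\\0&-(BC+CB)\end{pmatrix}.
\]
We recover the application made in \cite[Section~6]{p13}: the Jordan product $\mathsf{Sym}_n\times\mathsf{Sym}_n\to\mathsf{Sym}_n$ is equidimensional, and the equations $BC+CB=0$ define a reduced complete intersection of dimension $n(n+1)/2$.
\end{ex}

Finally, we deduce from Lemma~\ref{lm:key} the full statement of \cite[Theorem~4.4]{p13}.

\begin{thm}\label{thm:ineq}
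Let $\g=\g_0\oplus\g_1$ be the grading defined by any involution $\sigma$, and let $x\in\g_0$. Then $\dim\g_0^x+r\ge\dim\g_1^x$, with equality if and only if $x=0$ and $\sigma$ is of maximal rank.
\end{thm}

\begin{proof}
By {\sf (C)},
\[
  \dim\g_0^x+r-\dim\g_1^x=2\bigl(\dim\g_0-\dim G_0{\cdot}x-\dim\cB_x\bigr).
\]
Lemma~\ref{lm:key} with $X=G_0{\cdot}x$ shows that this number is non-negative, and positive if $x$ is not semisimple. If $x$ is semisimple and nonzero, then $x\notin[\g,x]$. Hence $X=\bbk^\times G_0{\cdot}x$ has dimension $\dim G_0{\cdot}x+1$, and the lemma again gives positivity.

For $x=0$, equality means that $\dim\g_0=\dim\cB$. Then $\be\cap\g_0=0$ for $\be$ in the open $G_0$-orbit of $\cB$, and a $\sigma$-stable \CSA\ in $\be$ lies in $\g_1$. Thus $\sigma$ is of maximal rank. The converse is contained in Lemma~\ref{lm:max}.
\end{proof}

\end{document}
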